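\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ti}{\tilde}
\renewcommand{\d}{\partial}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Diff}{Diff}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Sandwiched singularities and closed holomorphic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Plamenevskaya and Starkston proved that the minimal symplectic fillings of the link of a sandwiched surface singularity are, up to deformation, the Stein domains obtained from certain arrangements of immersed disks by the construction of de Jong and van Straten. Their proof rests on the classification of fillings of planar spinal open books, which requires the theory of punctured holomorphic curves. We give a short proof that uses neither open books nor punctured curves. Explicit plurisubharmonic functions with logarithmic poles produce the Stein fillings and identify their contact boundary. To find the arrangement for a given filling, we glue the filling into a rational surface in place of the resolution and apply McDuff's theorem on spheres of square zero.
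\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give a new proof of the classification of symplectic fillings for links of sandwiched singularities. The link $Y$ of a normal surface singularity $(X,0)\subset(\C^N,0)$ is cut out by a small sphere about the origin, and its complex tangencies form the canonical contact structure $\xi$. Every Milnor fiber of $(X,0)$ is a Stein filling of $(Y,\xi)$, and one would like to know what other fillings there are.

For sandwiched singularities, the Milnor fibers were described by de Jong and van Straten \cite{DJVS}. The singularity is encoded by a plane curve germ $C$ with weights $w$ on its branches. To get a Milnor fiber, one deforms $C$ to a union of immersed disks with marked points, blows up these points, and removes the strict transforms of the disks. Plamenevskaya and Starkston showed that the same recipe gives all minimal fillings if the disks are allowed to be smooth rather than holomorphic. They treated germs with smooth branches in \cite{PS1} and the general case in \cite{PS2}. The definitions and a precise statement are in Section~\ref{sec:setup}.

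\begin{theorem}[Plamenevskaya--Starkston \cite{PS2}]\label{thm:intro}
Up to deformation, the minimal weak symplectic fillings of the contact link of a sandwiched singularity are exactly the manifolds obtained from the DJVS disk arrangements compatible with its decorated germ. All of these manifolds are Stein fillings.
\end{theorem}

The proof in \cite{PS2} constructs two spinal open books on $Y$, one from a Milnor fibration and one from an arrangement. It matches their bindings by Kirby calculus and shows that the binding determines the open book. It then applies two theorems of Min--Roy--Wang \cite{MRW}, who build on \cite{We1,LVW1,LVW2}. The first says that fillings of planar spinal open books are nearly Lefschetz fibrations; it depends on foliations by punctured holomorphic curves and on an analysis of their ``exotic'' degenerations. The second puts Stein structures on such fibrations, and has since been generalized by Breen--Roy--Wang \cite{BRW}. The subsequent papers \cite{BPS,BP} work in the same framework, and we know of no other proof of Theorem~\ref{thm:intro}.

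Our starting point is that a sandwiched singularity comes with a cap in which the arrangement is already present. The resolution lies in a blow-up $Z$ of $\PP^1\times\PP^1$, and its complement contains a fiber of the ruling, a section, and the strict transform $\ti C$. When the resolution is replaced by any other filling, the fiber generates a new ruling by the theorem of Gromov and McDuff. Blowing down one component of each singular fiber turns $\ti C$ into the required arrangement. Exotic fibers do not arise as degenerations: they correspond to smooth spheres that happen to be tangent to $\ti C$. The contact structures are handled by one linear interpolation, Proposition~\ref{prop:compare}. It shows that an arrangement fills the correct contact manifold, and it also supplies the deformation equivalence.

Apart from standard facts, we use three classical results: the Gromov--McDuff theorem (Theorem~\ref{thm:ruling}), the passage from Weinstein to Stein structures \cite{CE}, and the description of a sandwiched singularity as the blow-up of a complete ideal. No result of \cite{PS1,PS2,MRW,LVW1,LVW2,BRW} is used. In exchange, the argument says nothing about general spinal open books.

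Several of the ideas have earlier sources. Classifying fillings by capping off and applying McDuff's theorem goes back to \cite{Mc}; see \cite{Lis,BO} for links of singularities and \cite{Et} for planar open books. For sandwiched singularities, N\'emethi--Popescu-Pampu \cite{NPP} introduced a smooth cap determined by $(C,w)$, and Lemma~\ref{lem:weights} is a version of their framing computation. Park--Shin \cite{PaSh} used a projective compactification similar to $Z$ to study Milnor fibers. Functions with logarithmic poles are used as in Seidel's treatment of affine varieties \cite[Section 4]{Se}. Building a $J$-convex function from a fiberwise convex one is the method of \cite{LVW1,BRW}, and goes back to Thurston and Gompf \cite{Th,Go}. Our fibered almost complex structures are of the kind used in \cite{ST}, and the curve selection argument in Lemma~\ref{lem:link} is Milnor's \cite{Mi}.

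The paper is organized in three further sections. Section~\ref{sec:setup} recalls the definitions and states the theorem precisely. Section~\ref{sec:potentials} shows that compatible arrangements give Stein fillings of the link. Section~\ref{sec:spheres} shows that every minimal filling arises in this way.

\section{Sandwiched singularities and disk arrangements}\label{sec:setup}

\subsection{Decorated germs}
We follow \cite{DJVS,PS2}. A sandwiched singularity $(X,0)$ is presented by a sequence of blow-ups of $\C^2$, at the origin and at infinitely near points, with exceptional divisor
\[
E\cup A_1\cup\dots\cup A_m .
\]
Here $E$ is the exceptional set of the minimal resolution of $(X,0)$, and the $A_i$ are disjoint $(-1)$-curves, each meeting $E$ once. Take a complex disk $\ti C_i$ transverse to $A_i$ at a point outside $E$, and let $C_i$ be its image in $\C^2$. The \emph{weight} $w_i$ is the sum of the multiplicities of $C_i$ and its strict transforms at the points that are blown up. The curve $C=\bigcup C_i$ with these weights is the \emph{decorated germ} $(C,w)$.

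Choose coordinates $(x,y)$ such that $\{x=0\}$ is tangent to no branch of $C$. Choose a bidisk $D_x\times D_y$, with $D_x=\{|x|\le r\}$, in which $C\to D_x$ is a covering of degree $d$ branched only over $0$.

\subsection{DJVS arrangements}
We call a diffeomorphism or a smooth chart \emph{fibered} if it has the form $(x,y)\mapsto(x'(x),y'(x,y))$ and preserves the orientations of the base and of the fibers. As in the constructions of \cite[Sections 3 and 4]{PS2}, local models are taken in fibered charts.

\begin{definition}[\cite{PS2}]\label{def:arr}
A \emph{DJVS arrangement} $(\Gamma,p)$ is a union $\Gamma=\bigcup\Gamma_i$ of smoothly immersed disks in $D_x\times\Int D_y$, with finitely many marked points $p_j\in\Gamma$, such that:
\begin{enumerate}
\item[(i)] $x$ is a simple branched covering from each disk onto $D_x$, with branch points modeled on $\{x=y^2\}$;
\item[(ii)] every multiple point is marked, and near $p_j$ the arrangement is modeled on $m_j\ge1$ distinct non-vertical complex lines through a point;
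\item[(iii)] the marked points and branch points lie over distinct interior points of $D_x$, called the \emph{special values}.
\end{enumerate}
Let $w(\Gamma_i)$ be the number of marked points on $\Gamma_i$, counted with multiplicity. The arrangement is \emph{compatible} with $(C,w)$ if it has $m$ disks, with $\d\Gamma_i=\d C_i$ and $w(\Gamma_i)=w_i$ for all $i$.
\end{definition}

Blow up $D_x\times D_y$ at the marked points, using the model charts. Removing tubular neighborhoods of the strict transforms $\ti\Gamma_i$ and smoothing the corners gives a manifold $W_{(\Gamma,p)}$. Here is the precise form of Theorem~\ref{thm:intro}.

\begin{theorem}[\cite{PS2}]\label{thm:main}
Let $(Y,\xi)$ be the contact link of the sandwiched singularity given by $(C,w)$.
\begin{enumerate}
\item For every DJVS arrangement $(\Gamma,p)$ compatible with $(C,w)$, the manifold $W_{(\Gamma,p)}$ is a Stein filling of $(Y,\xi)$.
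\item Every minimal weak symplectic filling of $(Y,\xi)$ is deformation equivalent to one of these Stein fillings.
\end{enumerate}
\end{theorem}

Fibered diffeomorphisms of $D_x\times\C$ do not affect $W_{(\Gamma,p)}$, so the size of $D_y$ plays no role. We may also decrease $r$ at will, since $C$ is a product in the radial direction over $D_x\setminus0$. By isotopy extension, a fibered diffeomorphism moves any arrangement with $\d\Gamma_i=\d C_i$ into \emph{standard position}:
\begin{enumerate}
\item[(S1)] $\Gamma=C$ over the annulus $\{r/2\le|x|\le r\}$, which contains no special values;
\item[(S2)] $\Gamma$ is a complex curve over a neighborhood of each special value, and the model charts are translates of $(x,y)$.
\end{enumerate}
If (S1) already holds, the diffeomorphism can be the identity over the annulus.

\subsection{Symplectic conventions}\label{ss:conv}
A compact connected symplectic manifold $(W,\omega)$ with oriented boundary $Y$ is a \emph{weak filling} if $\omega|_\xi>0$. It is \emph{minimal} if it contains no symplectic $(-1)$-sphere. Two fillings are \emph{deformation equivalent} if, after a diffeomorphism, they are joined by a path $(\omega_s,\xi_s)$ of weak fillings. Their boundaries are then contactomorphic by Gray's theorem.

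Since $Y$ is a rational homology sphere, weak fillings can be made strong by a standard construction \cite{OO,El}. Write $\xi=\ker\alpha$ and $\omega|_Y=d\eta$, and attach to $W$ the collar
\begin{equation}\label{eq:collar}
\bigl([0,2T]\times Y,\ d(\tau\alpha+\chi(\tau/T)\eta)\bigr),
\end{equation}
where $\chi=1$ on $[0,1]$ and $\chi=0$ near $2$. For large $T$ this form is symplectic and positive on $\xi$ in every level, and the new boundary is strongly convex. The construction works in families, and for $\eta=\alpha$ it only adds a piece of the symplectization. Thus deformation equivalent strong fillings are also joined by a path of strong fillings.

For an almost complex structure $J$ we write $d^J\psi=-d\psi\circ J$, and $d^c$ when $J$ is the standard structure $i$. A form $\beta$ \emph{tames} $J$ if $\beta(v,Jv)>0$ for all $v\neq0$. We use \emph{Thurston's trick} in the following form. Let $\pi$ be a $J$-holomorphic map from a compact manifold to a Riemann surface with area form $\sigma$. If $\beta(v,Jv)>0$ for all nonzero $v\in\ker d\pi$, then $\beta+K\pi^*\sigma$ tames $J$ for large $K$. This follows from the compactness of the unit tangent bundle.

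\section{Logarithmic potentials and Stein fillings}\label{sec:potentials}

\subsection{Potentials and their level sets}
We compactify the $y$-direction and put
\[
S=\{y=\infty\},\qquad Q=\{r/2\le|x|\le r\}\times\PP^1 .
\]
Let $P$ be a compact connected oriented $4$-manifold that contains $Q$ as a collar of its boundary $\{|x|=r\}$. Let $\Sigma\subset P$ be a properly embedded oriented surface that coincides with $S\cup C$ in $Q$.

\begin{definition}
A symplectic form on $P$ is \emph{admissible} if it is positive on $\Sigma$ and tames $i$ on $Q$. A \emph{potential} is a pair $(J,\psi)$, defined on a compact neighborhood of $Q\cup\Sigma$, such that:
\begin{enumerate}
\item[(a)] $J$ is an almost complex structure, equal to $i$ on $Q$ and integrable near $\Sigma$, for which $\Sigma$ is a complex curve;
\item[(b)] $\psi$ is a smooth function off $\Sigma$, and $\psi+\log|u|$ is smooth for local holomorphic equations $u$ of $\Sigma$;
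\item[(c)] the form $dd^J\psi$, which extends smoothly over $\Sigma$ by (b), tames $J$.
\end{enumerate}
\end{definition}

Fix a smooth convex function $k:[0,r^2)\to[0,\infty)$ that vanishes on $[0,r^2/4]$ and tends to infinity at $r^2$. Given a potential, set
\[
\phi=\psi+k(|x|^2),\qquad W_c(\psi)=P\setminus\{\phi>c\}.
\]
The term $k(|x|^2)$ is zero outside $Q$, and $\phi=+\infty$ on $\Sigma\cup\d P$. As $c\to\infty$, the sets $\{\phi>c\}$ shrink to $\Sigma\cup\d P$.

\begin{prop}\label{prop:compare}
Let $(J_0,\psi_0)$ and $(J_1,\psi_1)$ be potentials, and let $\omega_s$, $s\in[0,1]$, be a path of admissible forms. For large $c$ and $j=0,1$, the domain $W_c(\psi_j)$ is diffeomorphic to the complement of a tubular neighborhood of $\Sigma$, with corners smoothed, and the $J_j$-complex tangencies to its boundary form a contact structure. With these contact structures, $(W_c(\psi_0),\omega_0)$ and $(W_c(\psi_1),\omega_1)$ are deformation equivalent weak fillings.
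\end{prop}

\begin{proof}
Put $\lambda_j=d^{J_j}\phi_j$, and define $\psi_s$, $\phi_s$, $\lambda_s$ by linear interpolation. We claim that
\begin{equation}\label{eq:pos}
d\phi_s\wedge\lambda_s\wedge\beta>0\qquad\text{for }\beta=d\lambda_s\text{ and for }\beta=\omega_s,
\end{equation}
in a punctured neighborhood of $\Sigma\cup\d P$ that does not depend on $s$. For large $c$, this says that $\{\phi_s=c\}$ is a regular level, that $\lambda_s$ is a positive contact form on it, and that $\omega_s$ is positive on the contact planes. So $(W_c(\psi_s),\omega_s)$ is the required path of weak fillings.

Take polar coordinates $(\rho,\theta)$ in the normal disks of $\Sigma$, choosing these disks to be vertical in $Q$. A local holomorphic equation of $\Sigma$, for either $J_j$, has the form $u=\rho\,L(e^{i\theta})$ with $L$ a smooth $GL_2^+(\R)$-valued function. Up to terms that are smooth across $\Sigma$, we have $\psi_j=-\log|u|$ and $\lambda_j=-d\arg u$. Hence $\psi_s+\log\rho$ and $\lambda_s$ are smooth in polar coordinates up to $\rho=0$, and $\lambda_s(\d_\theta)<0$ at $\rho=0$.

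Outside $\Int Q$ and near $\Sigma$, we have $\phi_s=\psi_s$. Both forms $\beta$ are smooth across $\Sigma$ and positive on it. At $\rho=0$ we therefore get
\[
\rho\,d\phi_s\wedge\lambda_s\wedge\beta=-\lambda_s(\d_\theta)\;d\rho\wedge d\theta\wedge\beta|_\Sigma>0,
\]
and \eqref{eq:pos} follows for small $\rho$ by compactness.

In $Q$ we have $\lambda_s=d^c\phi_s$, and both forms $\beta$ tame $i$. So \eqref{eq:pos} holds wherever $d\phi_s\ne0$. In a fixed tube around $\Sigma$, we have $\d_\rho\phi_s=\d_\rho\psi_s<0$. Away from $\Sigma$ the form $d\psi_s$ is bounded while $k'\to\infty$, so near $\d P$ the derivative of $\phi_s$ with respect to $|x|$ is positive. This proves \eqref{eq:pos}. The same monotonicity in $\rho$ and $|x|$ shows that $W_c(\psi_s)$ is obtained from $P$ by removing a tube around $\Sigma$ and a collar of $\d P$, and smoothing the corners.
\end{proof}

\subsection{A potential for the canonical contact structure}\label{ss:link}
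Let $Z$ be the blow-up of $\PP^1\times\PP^1$ by the sequence that defines $(C,w)$. Let $P_0\subset Z$ be the part over $D_x$, and let $\Sigma_0=(S\cap P_0)\cup\bigcup\ti C_i$. The fiber over $0$ is $E\cup A_0\cup\dots\cup A_m$, where $A_0$ is the strict transform of $\{x=0\}$. The curve $A_0$ meets $E$ and $S$ once each and misses the $\ti C_i$. For small $r$, each $\ti C_i$ lies in a holomorphic chart $(t,u)$ with
\begin{equation}\label{eq:chart}
\ti C_i=\{u=0\},\qquad x=t^{d_i}.
\end{equation}

\begin{lemma}\label{lem:link}
For small $r$, there is a potential $(i,\psi_0)$ on $(P_0,\Sigma_0)$ with the following properties. The function $\psi_0\geq 0$ is defined on all of $P_0\setminus\Sigma_0$, it vanishes exactly on $E$, and $dd^c\psi_0$ is K\"ahler off $E$. For every $c>0$ the level $\{\phi_0=c\}$ is regular, and with its complex tangencies it is contactomorphic to $(Y,\xi)$.
\end{lemma}

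\begin{proof}
Let $f(x,y)$ be the Weierstrass polynomial of $C$, of degree $d$ in $y$. Let $\mathcal D$ be the exceptional part of its divisor on $P_0$, and let $I\subset\mathcal O_{\C^2,0}$ be the ideal of germs whose divisor is at least $\mathcal D$. By the theory of complete ideals, $I$ generates $\mathcal O(-\mathcal D)$ and the blow-up of $I$ is normal \cite[Theorems 12.1 and 8.1]{Lip}. This blow-up is therefore $P_0$ with $E$ contracted to the point $(X,0)$, which is the usual description of a sandwiched singularity \cite{Sp,DJVS}. In other words, if $f,g_1,\dots,g_l$ generate $I$, then
\[
(x,\ y,\ [f:g_1:\dots:g_l]):P_0\to\PP^1\times\PP^1\times\PP^l
\]
embeds the contraction of $E$. By Weierstrass division, we may take the $g_j$ to be polynomials in $y$ of degree less than $d$. Put $z=(g_1/f,\dots,g_l/f)$ and
\[
\psi_0=\tfrac12\log\bigl((1+|x|^2)(1+|y|^2)(1+\|z\|^2)\bigr).
\]
The map $z$ has a simple pole along the $\ti C_i$, is holomorphic elsewhere, and vanishes on $S$. The form $dd^c\psi_0$ is the pullback of the product K\"ahler form. So $(i,\psi_0)$ is a potential.

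The map $z$ is constant on the compact connected curve $A_0\cup E$, and so it vanishes there. On $A_i$, $i\geq1$, it has one simple pole and vanishes at $A_i\cap E$. Hence for every $i\ge0$ there is an affine coordinate $v$ on $A_i\setminus\Sigma_0$, centered at $A_i\cap E$, such that
\begin{equation}\label{eq:radial}
\psi_0|_{A_i}=\tfrac12\log(1+|v|^2).
\end{equation}

Let $B$ be the set of points outside $E\cup\Sigma_0$ at which $d\psi_0=-\kappa\,d|x|^2$ for some $\kappa\ge0$. We show that the closure of $B$ misses the fiber over $0$. Near a point of $A_i\setminus E$, the function $x$ is a power of a coordinate $t$. By \eqref{eq:radial}, or by the logarithmic pole if the point is on $\Sigma_0$, the function $\psi_0$ has no critical points on the nearby disks $\{t=\mathrm{const}\}$. So there are no points of $B$ nearby. Suppose next that $B$ accumulates at a point of $E$. Since $B$ is semianalytic, the curve selection lemma gives a real analytic arc that starts on $E$ and runs into $B$. Along the arc, $\psi_0$ and $|x|^2$ are nonnegative analytic functions that start at $0$, and $\psi_0\not\equiv0$. For small positive time, the derivative of the first is positive and that of the second is nonnegative. This contradicts the definition of $B$.

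Thus $B$ is empty for small $r$, and $\phi_0$ has no critical points off $E$. Its positive levels are compact and strictly pseudoconvex, so they are all contactomorphic. Near $E$ we have $\phi_0=\frac12\log(1+\|\zeta\|^2)$, where $\zeta=(x,y,xy,z,xz,yz,xyz)$ is an embedding of $(X,0)$. So the low levels are the contact link.
\end{proof}

\subsection{Compatible arrangements give Stein fillings}
Let $(\Gamma,p)$ be an arrangement in standard position. Let $P_\Gamma$ be the blow-up of $D_x\times\PP^1$ at the points $p_j=(x_j,y_j)$, with exceptional curves $e_j$, and let $\Sigma_\Gamma=S\cup\bigcup\ti\Gamma_i$. The complement of a tubular neighborhood of $\Sigma_\Gamma$ is $W_{(\Gamma,p)}$.

\begin{lemma}\label{lem:arr}
The pair $(P_\Gamma,\Sigma_\Gamma)$ has a potential $(J,\psi_\Gamma)$, defined on all of $P_\Gamma$, such that $x$ is $J$-holomorphic and $J=i$ near the singular fibers.
\end{lemma}

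\begin{proof}
Let $f_\Gamma(x,\cdot)$ be the monic polynomial of degree $d$ whose roots are the points of $\Gamma$ over $x$. It is smooth in $x$, and it is holomorphic in $x$ near the special values and over the annulus. Elsewhere its roots are simple. So there is a smooth function $a$ on $D_x\times\PP^1$ that vanishes on $Q$, near $S$ and near the special fibers, and satisfies $\d_{\bar x}f_\Gamma=a\,\d_yf_\Gamma$ near $\Gamma$. Define $J$ by declaring
\[
dx\qquad\text{and}\qquad dy+a\,d\bar x
\]
to be of type $(1,0)$. Near $\Gamma$ the function $f_\Gamma$ is $J$-holomorphic. The structure $J$ is integrable there, because locally either $a=0$ or $(x,f_\Gamma)$ is a chart. Since $J=i$ near the marked points, $J$ lifts to $P_\Gamma$.

Choose cutoff functions $0\le\chi_j(x)\le1$ with disjoint supports, equal to $1$ near $x_j$, and set
\[
\psi_\Gamma=-\log|f_\Gamma|+\frac{d+1}2\log(1+|y|^2)
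+\sum_j\frac{m_j\chi_j(x)}2\,\log\frac{|x-x_j|^2+|y-y_j|^2}{1+|y|^2}+K|x|^2 .
\]
The poles along $e_j$ cancel, because $f_\Gamma$ vanishes there to order $m_j$. The poles along $\ti\Gamma_i$ and $S$ are as in (b). The fibers of $x$ carry the standard complex structure, and $\log|f_\Gamma|$ is harmonic on them. Since $m_j\le d$, the form $dd^J\psi_\Gamma$ is positive on each smooth fiber. Near the fiber over $x_j$ it equals
\[
(d+1-m_j)\,y^*\omega_{FS}+m_j\,v^*\omega_{FS}+K\,dd^c|x|^2,\qquad v=\frac{x-x_j}{y-y_j},
\]
where $\omega_{FS}$ is the Fubini--Study form of $\PP^1$. This is positive on the complex lines in $\ker dx$, even at the node, because $(x,y,v)$ is an embedding. By Thurston's trick, $dd^J\psi_\Gamma$ tames $J$ for large $K$.
\end{proof}

The weights enter the argument only through the next lemma.

\begin{lemma}\label{lem:weights}
The identity of $Q$ extends to a diffeomorphism between neighborhoods of $Q\cup\Sigma_0$ in $P_0$ and of $Q\cup\Sigma_\Gamma$ in $P_\Gamma$, taking $\Sigma_0$ to $\Sigma_\Gamma$, if and only if $w(\Gamma_i)=w_i$ for all $i$.
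\end{lemma}

\begin{proof}
Both neighborhoods are obtained from $Q$ by attaching $2$-handles along the same circles, so we must compare the framings. Those of $S$ agree. The framing of $\ti C_i$ is given by $du$ in the chart \eqref{eq:chart}. Let $\Delta$ be the part of $\ti\Gamma_i$ over $\{|x|\le r/2\}$. Since $\Delta$ is a disk, $dt$ extends from $\d\Delta$ to a trivialization of $T^*\Delta$. So the framings agree exactly when $dt\wedge du$ extends over $\Delta$ as a nowhere zero $(2,0)$-form of $(P_\Gamma,J)$.

The $(2,0)$-form $dx\wedge(dy+a\,d\bar x)$ vanishes simply along the $e_j$ and nowhere else, so it has $w(\Gamma_i)$ zeros on $\Delta$, all positive. Hence the framings agree exactly when the function $(dx\wedge dy)/(dt\wedge du)$ has winding number $w(\Gamma_i)$ on $\d\Delta$. This winding number can be computed in $P_0$, where it is the order of vanishing of the same function on $\ti C_i$ at $t=0$. Each blow-up at a point of multiplicity $\mu$ on the curve contributes $\mu$ to this order. The total is $w_i$.
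\end{proof}

We can now prove Part (1) of Theorem~\ref{thm:main}. Write $\omega_\Gamma=dd^J\psi_\Gamma$; this is an admissible form on $P_\Gamma$.

\begin{cor}\label{cor:stein}
If $(\Gamma,p)$ is compatible with $(C,w)$, then $W_{(\Gamma,p)}$ is a Stein filling of $(Y,\xi)$. It is deformation equivalent to $(W_c(\psi_\Gamma),\omega_\Gamma)$ for all large $c$.
\end{cor}

\begin{proof}
Transfer the potential $(i,\psi_0)$ to $P_\Gamma$ by Lemma~\ref{lem:weights}. Apply Proposition~\ref{prop:compare} to this potential and to $(J,\psi_\Gamma)$, with the constant path $\omega_\Gamma$. Together with Lemma~\ref{lem:link}, it shows that $W_c(\psi_\Gamma)\cong W_{(\Gamma,p)}$ has contact boundary $(Y,\xi)$.

On this domain $\omega=dd^J\phi_\Gamma$ tames $J$, as do all convex combinations of $\omega$ and $\omega_\Gamma$. So these two forms give deformation equivalent fillings. After a small perturbation in the interior, $\phi_\Gamma$ is Morse. The Liouville field $V$ of $d^J\phi_\Gamma$ satisfies $d\phi_\Gamma(V)=\omega(V,JV)$, so it is gradient-like for $\phi_\Gamma$, and we have a Weinstein domain. Every Weinstein structure is homotopic to one induced by a Stein structure \cite[Theorem 1.1(a) and Chapter 13]{CE}.
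\end{proof}

As in \cite{PS2}, the deformation class of this filling is determined by the projection to $D_x$. Call an admissible form on $P_\Gamma$ \emph{adapted} if it is positive on the smooth part of every fiber and tames $i$ at the nodes. The form $\omega_\Gamma$ is adapted. The next lemma is the argument of Thurston and Gompf.

\begin{lemma}\label{lem:adapted}
Any two adapted forms are joined by a path of admissible forms.
\end{lemma}

\begin{proof}
The form $\sigma=dd^c|x|^2$ is nonnegative on $\Sigma_\Gamma$ and on complex lines, and
\[
(\omega+K\sigma)^2=\omega^2+2K\,\omega\wedge\sigma .
\]
So if $\omega$ is adapted, then $\omega+K\sigma$ is admissible for all $K\ge0$. If $\omega$ is a convex combination of two adapted forms, then $\omega^2>0$ near the nodes and $\omega\wedge\sigma>0$ off the nodes. So $\omega+K\sigma$ is admissible for large $K$, uniformly along the segment.
\end{proof}

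\section{Holomorphic spheres and minimal fillings}\label{sec:spheres}

\subsection{Capping off a filling}
We use the following theorem on closed holomorphic curves.

\begin{theorem}[Gromov \cite{Gr}, McDuff \cite{Mc}; see {\cite[Chapters 4 and 6]{We2}}]\label{thm:ruling}
Let $(M,\omega)$ be a closed connected symplectic $4$-manifold, $J$ a tame almost complex structure, and $F$ an embedded $J$-sphere with $F\cdot F=0$. Suppose that every simple $J$-sphere disjoint from $F$ has $c_1>0$. Then $M$ is a disjoint union of $J$-curves homologous to $F$. Finitely many of them are \emph{broken fibers}, consisting of two embedded $(-1)$-spheres that meet once transversely. The others are embedded spheres, and they are the fibers of a smooth bundle on the complement of the broken fibers.
\end{theorem}

The theorem is usually stated for generic $J$. Genericity serves only to give the condition on $c_1$, which forces a degenerate limit of spheres in the class $[F]$ to have two components with $c_1=1$. By the adjunction formula, such a limit is a broken fiber.

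Let $W$ be a minimal weak filling of $(Y,\xi)$. Choose $c_0>0$ so small that the closure of $N=\{\phi_0<c_0\}$ lies over $\{|x|<r/4\}$. Our cap is $Z\setminus N$. It contains $\Sigma_0$, the sphere $S$, and all fibers over $\{|x|\ge r/4\}$, including $F=\{x=\infty\}$.

The cap has a K\"ahler form that equals $dd^c\psi_0$ near $\d N$. Indeed, on $Q$ we have
\[
\psi_0=-\log|f|+\tfrac{d+1}2\log(1+|y|^2)+\gamma
\]
with $\gamma$ smooth. Cut off $\gamma$ by a function of $|x|$ that goes from $1$ to $0$ across the annulus. Then $dd^c\psi_0$ extends to a closed $(1,1)$-form on $Z$ that is positive on the fibers over $\{|x|\ge r/2\}$. Now add a large multiple of a nonnegative form on the base, zero for $|x|\le r/4$ and positive for $|x|\ge r/2$.

By Lemma~\ref{lem:link}, the cap has concave boundary $(Y,\xi)$. Attach the collar \eqref{eq:collar} to $W$, scale the form down, and glue to the cap along a piece of the symplectization. This gives a closed symplectic manifold
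\[
(M,\omega)=W^+\cup(Z\setminus N),
\]
where $W^+$ is $W$ with a collar attached. Each level of this collar carries $\xi$, with $\omega|_\xi>0$, and these levels continue into the cap as the levels of $\phi_0$. Put $P=M\setminus\{|x|>r\}$. Then $\omega$ is admissible for $(P,\Sigma_0)$, the pair $(i,\psi_0)$ is a potential, and
\begin{equation}\label{eq:grow}
W\text{ is deformation equivalent to }(W_c(\psi_0),\omega)\text{ for all }c>c_0 .
\end{equation}

Choose a compatible $J$ on $M$ that equals $i$ on the cap and preserves $\xi$ on the levels of the collar. These levels are then strictly $J$-convex. They remain so after a small generic perturbation of $J$ in $\Int W^+$. Every simple $J$-sphere that meets $\Int W^+$ is then regular \cite[Section 3.2]{MS}, so its index $2c_1-2$ is nonnegative. A simple sphere in the cap that misses $F$ lies in a fiber of $Z$ and misses $E$, so it is a smooth fiber and has $c_1=2$.

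Thus Theorem~\ref{thm:ruling} applies. By positivity of intersections, the fibers of $Z$ over $\{|x|\ge r/4\}$ are among the curves it provides. Since $S\cdot F=1$, we can write each broken fiber as $e_j\cup e_j'$, where $e_j$ misses $S$.

\begin{lemma}\label{lem:meets}
Each $e_j$ meets $\bigcup\ti C_i$.
\end{lemma}

\begin{proof}
Otherwise $e_j$ lies in $\Int P\setminus\Sigma_0$. Outside $\Int W$, this set is foliated by strictly $J$-convex levels, and a closed $J$-curve cannot touch such a level from inside. So $e_j\subset\Int W$, contrary to minimality.
\end{proof}

\subsection{Local models}
The curve $\Sigma_0$ is already a multisection of the new ruling. It remains to put it in general position and to obtain the local models of Definition~\ref{def:arr}. Let $\mathcal B$ be the blow-up of $\C\times\PP^1$ at $(0,0)$, and put $v=x/y$. A neighborhood of its central fiber is a plumbing of two disk bundles of Euler number $-1$. Along the exceptional curve, the normal disks $\{v=\mathrm{const}\}$ are strict transforms of lines through the origin. Along the other component, the normal disks are $\{y=\mathrm{const}\}$.

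\begin{lemma}\label{lem:models}
There are a surface $\Sigma_1\subset P$, obtained from $\Sigma_0$ by an arbitrarily $C^1$-small isotopy fixed on $Q$, an arrangement $(\Gamma,p)$ in standard position, and a diffeomorphism $\Theta:(P,\Sigma_1)\to(P_\Gamma,\Sigma_\Gamma)$, such that $\Theta$ is the identity on $Q$ and $\Theta_*\omega$ is adapted.
\end{lemma}

\begin{proof}
\emph{Step 1: transversality.} In the chart \eqref{eq:chart}, replace $\ti C_i$ by $\{u=\epsilon\chi(|x|)\}$, where $\chi=1$ on $[0,r/3]$ and $\chi=0$ near $[r/2,r]$. By Sard's theorem, for generic small $\epsilon\in\C$ the resulting surface $\Sigma'$ is transverse to the broken fibers and misses their nodes. (For the component $S$, this follows from $S\cdot F=1$.) The surface $\Sigma'$ is $J$-holomorphic except over $\{r/3\le|x|\le r/2\}$, where $x$ is a local diffeomorphism on it.

\emph{Step 2: the broken fibers.} We identify a neighborhood of $e_j\cup e_j'$ with a neighborhood of the central fiber of $\mathcal B$, taking $e_j$ to the exceptional curve. Start with a smooth chart $(v,y)$ at the node, in which the two spheres are the axes and which restricts to a holomorphic affine coordinate on each of them. Its differential at the node is complex linear. Along each sphere, choose a $J$-complex normal line bundle that is tangent to $\Sigma'$ and to the other sphere where they meet it. This bundle has degree $-1$, so it has a complex linear identification with its counterpart in $\mathcal B$, agreeing with the chart at the node. Interpolate between this identification and the one given by the chart in a very small neighborhood of the node. The tubular neighborhood theorem now gives a diffeomorphism that takes $\Sigma'$ to a union of normal disks, and whose differential along the two spheres is as close to complex linear as we wish.

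The complex structure of $\mathcal B$ is thus $C^0$-close to $J$ near the broken fiber. Let $T$ be the convex combination of the two by a cutoff function, and put $J'=T(-T^2)^{-1/2}$. Then $J'$ is tame, is the structure of $\mathcal B$ near each broken fiber, and equals $J$ a little farther away. It preserves every plane that both structures preserve, so $\Sigma'$ is holomorphic wherever it was before.

Theorem~\ref{thm:ruling} applies to $J'$ and gives no new broken fibers. Indeed, let $R$ be a simple $J'$-sphere disjoint from $F$ and different from all $e_j,e_j'$. Since $R\cdot(e_j+e_j')=0$, it misses these spheres too. It therefore lies in the complement of $F$ and the broken fibers, which is a sphere bundle over a connected open surface. So $[R]$ is a positive multiple of $[F]$.

Define $\pi:M\to\PP^1$ by sending each $J'$-fiber to the $x$-coordinate of its intersection with $S$. This map equals $x$ over $\{|x|\ge r/4\}$ and is a submersion off the nodes. Near a broken fiber, the fibers of $\mathcal B$ are $J'$-fibers by positivity of intersections. So $\pi$ is the projection of $\mathcal B$ there, up to an orientation-preserving change of coordinate on the base.

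\emph{Step 3: the branch points.} Let $g$ be the restriction of $\pi$ to a component of $\Sigma'$. Its critical points lie over $\{|x|<r/4\}$ and away from the broken fibers. In this region both $\Sigma'$ and $\ker d\pi$ are $J'$-complex. Hence $dg\circ J'=j\circ dg$, where $j$ is a family of positively oriented complex structures on $\R^2$ depending smoothly on the point of $\Sigma'$. In particular, $dg$ is either zero or orientation-preserving. By the similarity principle \cite[Section 2.3]{MS}, the nonconstant map $g$ has a first nonzero Taylor term at each critical point, and the equation forces this term to be holomorphic. So $g=t^n+O(|t|^{n+1})$ in suitable oriented coordinates, and there are finitely many critical points.

Cut off the remainder in a small disk. This changes $dg$ by $O(|t|^n)$, so it creates no critical points. In a smaller disk, add $b_1t+b_0$ times a cutoff function, with $b_0,b_1$ small and generic. All branch points are now simple, and they lie in distinct smooth fibers. Since $\pi$ is a submersion here, this $C^1$-small change of $g$ is realized by a $C^1$-small isotopy from $\Sigma'$ to a surface $\Sigma_1$. At each branch point, $T\Sigma_1$ and $\ker d\pi$ agree as oriented planes, because this was true at the original critical point. Extending the local coordinate in which $g$ is a square to a function $y$ on $M$, we get the model $\{x=y^2\}$.

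\emph{Step 4: blowing down.} Contract the spheres $e_j$ using the models $\mathcal B$. The result is a smooth sphere bundle over $\PP^1$ with a section $S$ of square zero. Since $\Diff^+(S^2,\infty)\simeq SO(2)$ \cite{Sm}, the given trivialization over $\{|x|\ge r/2\}$ extends to a global one in which $S=\{y=\infty\}$. Let $\Gamma\subset D_x\times\C$ be the image of $\Sigma_1\setminus S$, and let $p_j$ be the image of $e_j$. The intersections found in Lemma~\ref{lem:meets} are positive, so they survive Step 1, and $p_j\in\Gamma$. By Steps 2 and 3, $(\Gamma,p)$ is a DJVS arrangement satisfying (S1). Moving it into standard position gives $\Theta$. The form $\Theta_*\omega$ is adapted, because $\omega$ tames $J'$ and $\Sigma_1$ is $C^1$-close to $\Sigma_0$.
\end{proof}

\subsection{Every minimal filling comes from an arrangement}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part (2)]
Take $(\Gamma,p)$ and $\Theta$ from Lemma~\ref{lem:models}. The isotopy from $\Sigma_0$ to $\Sigma_1$ passes through symplectic surfaces. Extend it to an isotopy $h_s$ of $P$ fixed on $Q$. Then
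\[
\Theta\circ h_1:(P,\Sigma_0)\to(P_\Gamma,\Sigma_\Gamma)
\]
is a diffeomorphism equal to the identity on $Q$. Since $P$ and $P_0$ coincide near $Q\cup\Sigma_0$, Lemma~\ref{lem:weights} shows that $(\Gamma,p)$ is compatible with $(C,w)$.

Identify the two pairs by this diffeomorphism. The admissible forms $h_s^*\omega$ join $\omega$ to an adapted form, and Lemma~\ref{lem:adapted} continues this path to $\omega_\Gamma$. By Proposition~\ref{prop:compare}, the fillings $(W_c(\psi_0),\omega)$ and $(W_c(\psi_\Gamma),\omega_\Gamma)$ are deformation equivalent for large $c$. The first is equivalent to $W$ by \eqref{eq:grow}. The second is equivalent to the Stein filling $W_{(\Gamma,p)}$ by Corollary~\ref{cor:stein}.
\end{proof}

\begin{remark}
The restriction of $\pi$ to the complement of a neighborhood of $\Sigma_1$ in $P$ is the nearly Lefschetz fibration of \cite{PS2}. Its Lefschetz critical points are the nodes of the broken fibers, and its exotic fibers come from the branch points of Step 3.
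\end{remark}

\end{document}
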